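# Beyond $1/e$ with One Potential: A Short Analysis of Guided Random Greedy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Nath, Peng and Kuhnle showed that random greedy, guided by a local optimum, approximates non-monotone submodular maximization within $0.385-\varepsilon$ under a size constraint and within $0.305-\varepsilon$ under a matroid constraint, using $\mathcal O(kn/\varepsilon)$ queries. Their proof solves a system of five recurrences for each constraint. We replace both systems with a single inequality for a single potential function. The resulting proof is elementary, treats the two constraints together, and shows where the switching times come from. The algorithm, the hypotheses and the constants are unchanged.

## 1 Introduction

A nonnegative function $f$ on the subsets of an $n$-element ground set $\mathcal U$ is *submodular* if the gain from inserting a new element into a set can only shrink as the set grows. Cut functions and many diversity objectives have this property without being monotone. We consider the problem SM of maximizing such a function over a family $\mathcal I$, which consists either of all sets of size at most $k\le n$ or of the independent sets of a matroid of rank $k$. The cost of an algorithm is its number of queries to $f$.

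The RandomGreedy algorithm of Buchbinder et al. [4] uses $\mathcal O(kn)$ queries and has ratio $1/e$ for a size constraint and about $0.283$ for a matroid. Buchbinder and Feldman reached $0.385$ [2] and then $0.401$ [3] by continuous methods, which need far more queries. Chen et al. [8] and, for a size constraint, Tukan et al. [13] independently made the idea of [2] combinatorial. They compute a local optimum $Z$, and then run RandomGreedy while forbidding $Z$ in the early rounds.

The algorithm takes a few lines to state, but its analyses are much longer (Table 1). Let $O$ be an optimal solution and $A_i$ the solution after round $i$. The proof in [8] follows the expectations of $f(A_i)$, $f(O\cup A_i)$ and $f((O\setminus Z)\cup A_i)$. It solves their recurrences before and after the switch, joins the solutions, and estimates the resulting coefficients. It then repeats these steps for matroids. This raises a question:

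> *Is there one short argument that gives both ratios and explains when the guidance should stop?*

**Table 1.** Analyses of guided greedy algorithms.

| Reference | Constraint | Query | Analysis of the greedy stage |
|---|---|---|---|
| Chen et al. [8] | Size and matroid, separately | $\mathcal O(kn/\varepsilon)$ | Five recurrences per constraint, solved in two phases |
| Tukan et al. [13] | Size | $\mathcal O_\varepsilon(n+k^2)$ | Lovász extension and a two-phase closed form |
| This paper | Size and matroid, together | $\mathcal O(kn/\varepsilon)$ | One recurrence |

### 1.1 Contributions

We reprove the main theorem of [8], stated below as Theorem 2.1. The simplification has three sources.

First, we follow only one quantity, essentially $f(A)+u\,f(O\cup A)$, where $u$ is the fraction of rounds that remain. The term $f(O\cup A)$ in the greedy gain exactly pays for the decrease of $u$, so no bound on $\mathbb E[f(O\cup A_i)]$ is ever derived.

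Second, we charge the cost of avoiding $Z$ in the round in which it arises. This removes the sequence $f((O\setminus Z)\cup A_i)$. Guidance becomes an additive term in the recurrence, and there are no phases to join.

Third, the constraint enters the recurrence only through a number $c\in\{1,2\}$, which records whether an insertion can force a real element out.

### 1.2 Additional Related Work

**Relationship to Chen et al. [8].** The algorithm and the theorem are theirs. So are the analysis of the local search, which builds on Lee et al. [12], and the first inequality in (7) below. The estimates for one unguided round go back to [4]. We prove all of these facts again, and our contribution is the potential argument that combines them. The idea of guidance and the constants $0.385$ and $0.372$ originate in [2].

**Relationship to Tukan et al. [13].** Their algorithm is faster, but handles only a size constraint. Their analysis derives a closed form in $f(O)$, $f(O\cup Z)$ and $f(O\cap Z)$, and mixes it with the local search inequalities using weights from [2].

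**Potential functions.** Playing the value of the current solution against that of a modified optimum is familiar from double greedy [5]. Du [9] develops potentials with time-dependent coefficients as a general method for submodular maximization. Our potential is of this kind.

**Later algorithms.** For matroids, deterministic ratios of $0.385-\mathcal O(\varepsilon)$ [6] and $0.401$ [7] are now known through the extended multilinear extension, and a Poisson process gives $(1-\varepsilon)/e$ [11]. These results use more queries and do not imply Theorem 2.1.

### 1.3 Preliminaries

**Notation.** We write $A+x$ and $A-x$ for insertion and deletion, $\Delta_g(x|A)=g(A+x)-g(A)$, and $(y)_+=\max\{y,0\}$.

**Submodularity.** Let $g$ be submodular, $x\notin A$, $a\in A$, $X\cap A=\emptyset$ and $Y\subseteq A$. Then

$$g(A+x-a)-g(A)\ \ge\ \Delta_g(x|A)-\Delta_g(a|A-a),\tag{1}$$

$$\sum_{x\in X}\Delta_g(x|A)\ \ge\ g(A\cup X)-g(A),\tag{2}$$

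$$\sum_{a\in Y}\Delta_g(a|A-a)\ \le\ g(A)-g(A\setminus Y).\tag{3}$$

Inequality (1) restates $\Delta_g(x|A-a)\ge\Delta_g(x|A)$. The other two follow by inserting $X$, or deleting $Y$, one element at a time. Since $f$ is submodular and nonnegative, $f(S)+f(T)$ is at least each of $f(S\cup T)$ and $f(S\cap T)$.

**Constraints.** A size constraint is a uniform matroid. We add $3k$ *dummy elements*, which $f$ ignores, and call a set independent if it has at most $k$ elements and its non-dummy part is in $\mathcal I$. This is a truncation of the direct sum with a free matroid, so it is again a matroid of rank $k$. Any independent set can be padded to a basis with dummies, and at least $k$ dummies lie outside any two bases. We take $O$ to contain no dummies.

The only outside result used in the proof is the basis exchange lemma.

**Lemma 1.1** (Brualdi [1]). For bases $A$ and $S$ of a matroid, there is a bijection $\sigma:S\setminus A\to A\setminus S$ such that $A+x-\sigma(x)$ is a basis for every $x\in S\setminus A$.

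**Organization.** Section 2 states the algorithm and the theorem. Section 2.1 records the local search guarantee, whose standard proof is in Appendix A. Section 2.2 gives the potential argument, and Section 3 discusses the switching time and the scope of the result.

## 2 Ratios $0.385-\varepsilon$ and $0.305-\varepsilon$ from One Recurrence

**Algorithm overview.** Algorithm 1 is Algorithm 2 of [8], with its subroutines FastLS and GuidedRG written out. As there, the input includes a constant-factor approximation $Z_0$. For example, the deterministic algorithm of Han et al. [10] finds a $1/4$-approximation in $\mathcal O(kn)$ queries. If $f(Z_0)=0$, then $Z_0$ is already optimal, so we assume $f(Z_0)>0$.

> **Algorithm 1** (Chen et al. [8]). Input: $f$, $\mathcal I$, $Z_0$, switching time $t$, accuracy $\varepsilon$.
>
> 1. *FastLS.* Let $Z$ be $Z_0$ padded to a basis. While there are $a\in Z$ and $x\notin Z$ with $Z+x-a$ independent and $\Delta_f(x|Z)-\Delta_f(a|Z-a)\ge\frac{\varepsilon}{k}f(Z)$, replace $Z$ by $Z+x-a$.
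> 2. *GuidedRG.* Let $A_0$ consist of $k$ dummies outside $Z$. For $i=1,\dots,k$:
>    - Set $F_i=Z$ if $i\le tk$ (a *guided* round), and $F_i=\emptyset$ otherwise.
>    - Among the bases disjoint from $A_{i-1}\cup F_i$, let $M_i$ maximize $\sum_{x\in M_i}\Delta_f(x|A_{i-1})$.
>    - For a size constraint, let $\sigma_i$ map all of $M_i$ to one dummy of $A_{i-1}$. For a matroid constraint, let $\sigma_i:M_i\to A_{i-1}$ be a bijection from Lemma 1.1.
>    - Draw $x\in M_i$ uniformly and set $A_i=A_{i-1}+x-\sigma_i(x)$.
> 3. Return the better of $Z$ and $A_k$, with dummies removed.

The dummy required for a size constraint exists because $A_{i-1}$ has at most $i-1<k$ real elements. We use the following constants throughout.

| Constraint | $c$ | $\alpha$ | $t$ |
|---|---|---|---|
| Size | $1$ | $0.385$ | $0.372$ |
| Matroid | $2$ | $0.305$ | $0.559$ |

**Theorem 2.1** ([8, Theorem 2.1]). Suppose $\varepsilon>0$ and $k\ge1/\varepsilon$. Under either constraint, Algorithm 1 with the listed value of $t$ makes $\mathcal O(kn/\varepsilon)$ queries and returns a feasible set of expected value at least $(\alpha-\varepsilon)f(O)$.

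As usual, the query bound is meant for $\varepsilon\le1$.

### 2.1 The Local Search Guarantee

We need one property of the set $Z$ that FastLS produces. It is proved in Appendix A.

**Lemma 2.2.** FastLS makes $\mathcal O(kn/\varepsilon)$ queries, and for every $u\in[0,1]$ its output satisfies

$$u\,f(O\cup Z)+f(O\cap Z)\le(1+u+\varepsilon)f(Z).$$

### 2.2 A Potential for Guided RandomGreedy

Fix $Z$ and scale $f$ so that $f(O)=1$. If $f(Z)\ge\alpha-\varepsilon$, the ratio is attained by $Z$. For the rest of this section we therefore assume $f(Z)<\alpha-\varepsilon$. Lemma 2.2 then gives

$$u\,f(O\cup Z)+f(O\cap Z)\le(1+u+\varepsilon)(\alpha-\varepsilon)\le(1+u)\alpha\qquad(0\le u\le1).\tag{4}$$

The assumption also forces $\varepsilon<\alpha$. Hence the integer $k$ exceeds $1/\alpha$, and $k\ge2c$ in both cases. Define

$$\rho=1-\frac ck,\qquad \Phi_i=\rho\,f(A_i)+\Big(1-\frac ik\Big)f(O\cup A_i),\qquad h(u)=(c-1)u+(1-\alpha)(u-1+t)_+ .$$

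**Overview of analysis.** The potential starts at $\Phi_0\ge1$ and ends at $\Phi_k=\rho f(A_k)$. Every round preserves a $\rho$ fraction of it in expectation. A guided round loses at most $f(O\cap Z)/k$ by ignoring $Z$, and recovers at least $u(1-f(O\cup Z))/k$ by doing less damage to $f(O\cup A)$. By (4), the net effect is at least the second term of $h(u)$, divided by $k$.

**Lemma 2.3.** For $1\le i\le k$,

$$\mathbb E[\Phi_i]\ \ge\ \rho\,\mathbb E[\Phi_{i-1}]+\frac1k\,h\Big(1-\frac ik\Big).$$

*Proof.* Condition on everything before the random draw in round $i$. Write $A=A_{i-1}$ and $u=1-i/k$, and drop the index from $M_i$, $F_i$ and $\sigma_i$. The function

$$g(S)=\rho f(S)+u\,f(O\cup S)$$

is submodular and ignores dummies. It satisfies $\Phi_i=g(A_i)$ and $\Phi_{i-1}=g(A)+f(O\cup A)/k$.

*Insertion.* The set $O\setminus(A\cup F)$, padded with dummies outside $A\cup F$, is a candidate for $M$. So (2) gives $\sum_{x\in M}\Delta_f(x|A)\ge f((O\setminus F)\cup A)-f(A)$. Applying (2) also to $f(O\cup\cdot)$, with $X=M$, we obtain

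$$\sum_{x\in M}\Delta_g(x|A)\ \ge\ \rho f((O\setminus F)\cup A)+u\,f(O\cup A\cup M)-g(A).\tag{5}$$

*Deletion.* We have

$$\sum_{x\in M}\Delta_g\big(\sigma(x)\,|\,A-\sigma(x)\big)\ \le\ (c-1)\big(g(A)-u\big).\tag{6}$$

For $c=1$, both sides vanish because $\sigma(x)$ is a dummy. For $c=2$, the map $\sigma$ is a bijection onto $A$, and (6) follows from (3) and $g(\emptyset)\ge u$.

By (1), $k(\mathbb E[\Phi_i]-g(A))$ is at least the left side of (5) minus the left side of (6). Since $k-c=k\rho$, this rearranges to

$$k\big(\mathbb E[\Phi_i]-\rho\,\Phi_{i-1}\big)\ \ge\ (c-1)u+B,$$

where

$$B=u\,f(O\cup A\cup M)-\rho\big[f(O\cup A)-f((O\setminus F)\cup A)\big].$$

It remains to show that $B\ge(1-\alpha)(u-1+t)_+$.

In an unguided round, $F=\emptyset$ and $u<1-t$, so this holds because $f\ge0$.

In a guided round, $F=Z$ and $u\ge1-t$. All earlier rounds were guided too, so $A\cup M$ is disjoint from $Z$. Thus $O\cup A\cup M$ and $O\cup Z$ have intersection $O$, while $(O\setminus Z)\cup A$ and $O\cap Z$ have union $O\cup A$. Consequently,

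$$f(O\cup A\cup M)\ge1-f(O\cup Z),\qquad f(O\cup A)-f((O\setminus Z)\cup A)\le f(O\cap Z).\tag{7}$$

Using (7), $0<\rho\le1$ and (4), we get

$$B\ \ge\ u-u\,f(O\cup Z)-f(O\cap Z)\ \ge\ u-(1+u)\alpha\ \ge\ (1-\alpha)(u-1+t).\tag{8}$$

The last step is the inequality $(1-\alpha)(1-t)\ge\alpha$, which reads $0.615\cdot0.628\ge0.385$ or $0.695\cdot0.441\ge0.305$. Removing the conditioning proves the lemma. ∎

*Proof of Theorem 2.1.* Each of the $k$ greedy rounds makes $\mathcal O(n)$ queries, so the query bound follows from Lemma 2.2. Both $Z$ and $A_k$ are bases, so the output is feasible.

Iterate Lemma 2.3, using $\Phi_0\ge1$, $\Phi_k=\rho f(A_k)$ and $h(0)=0$. With $j=k-i$, this gives

$$\mathbb E[f(A_k)]\ \ge\ \rho^{k-1}+\frac1k\sum_{j=1}^{k-1}\rho^{j-1}h\Big(\frac jk\Big)\ \ge\ \rho^{k}+\frac1k\sum_{j=1}^{k}\rho^{j-1}h\Big(\frac jk\Big)\ \ge\ \rho^k+\int_0^1\rho^{ku}h(u)\,du.$$

The second step uses $h(1)\le c=k(1-\rho)$. The third holds because $\rho^{ku}\le\rho^{j-1}$ and $0\le h(u)\le h(j/k)$ for $u\in[\frac{j-1}k,\frac jk]$.

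To pass to exponentials, let $\theta=e^c\rho^k\le1$ and $\delta=c/k\le\frac12$. Then $e^\delta(1-\delta)\ge(1+\delta+\frac{\delta^2}2)(1-\delta)\ge1-\frac34\delta^2$. Bernoulli's inequality, together with $\frac34c^2\alpha\le1$ and $k\ge1/\varepsilon$, yields

$$\theta\ \ge\ 1-\frac{3c^2}{4k}\ \ge\ 1-\frac\varepsilon\alpha .$$

Since $\rho^{ku}=\theta^ue^{-cu}\ge\theta e^{-cu}$ on $[0,1]$, we conclude that

$$\mathbb E[f(A_k)]\ \ge\ \Big(1-\frac\varepsilon\alpha\Big)R,\qquad\text{where } R=e^{-c}+\int_0^1e^{-cu}h(u)\,du .$$

We evaluate $R$ from $\int_0^1e^{-cu}(u-1+s)_+\,du=e^{-c}(e^{cs}-1-cs)/c^2$, at $s=t$ and $s=1$. With $e<2.72$, $e^{0.372}>1.45$ and $e^{1.118}>1.45^3>3.048$,

$$\begin{aligned}
\text{size:}\quad R&=\frac{1+0.615\,(e^{0.372}-1.372)}{e}>\frac{1.0479}{2.72}>0.385,\\
\text{matroid:}\quad R&=\frac14+\frac{1+0.695\,(e^{1.118}-2.118)}{4e^2}>\frac14+\frac{1.646}{29.6}>0.305 .
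\end{aligned}$$

So $R>\alpha$ in both cases, and $\mathbb E[f(A_k)]\ge\alpha-\varepsilon$. ∎

## 3 Discussion and Limitations

Inequality (8) explains the switching time. A guided round is credited with $u-(1+u)\alpha$ and an unguided round with $0$. In this analysis, guidance therefore helps exactly while $u>\alpha/(1-\alpha)$, that is, until time

$$t=\frac{1-2\alpha}{1-\alpha}.$$

The rule is the same for both constraints. Substituting for $\alpha$ the more precise values $R\approx0.3857$ and $R\approx0.3060$ gives $t\approx0.372$ and $t\approx0.559$, the two values used in [8].

We have not improved the ratios or the query complexity. Chen et al. also prove separate theorems about deterministic algorithms, which rest on a different greedy subroutine and are not treated here.

## References

1. R. A. Brualdi. Comments on bases in dependence structures. *Bull. Austral. Math. Soc.* 1(2):161–167, 1969.
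2. N. Buchbinder and M. Feldman. Constrained submodular maximization via a nonsymmetric technique. *Math. Oper. Res.* 44(3):988–1005, 2019.
3. N. Buchbinder and M. Feldman. Constrained submodular maximization via new bounds for DR-submodular functions. *STOC*, 2024.
4. N. Buchbinder, M. Feldman, J. Naor and R. Schwartz. Submodular maximization with cardinality constraints. *SODA*, 2014.
5. N. Buchbinder, M. Feldman, J. Naor and R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. *SIAM J. Comput.* 44(5), 2015.
6. S. Chen, Y. Gao, K. Lin, X. Sun and J. Zhang. Deterministic algorithm for non-monotone submodular maximization under matroid and knapsack constraints. arXiv:2603.11996, 2026.
7. S. Chen, K. Lin, X. Sun and J. Zhang. A deterministic 0.401-approximation for non-monotone submodular maximization under matroid constraints. arXiv:2610.16785, 2026.
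8. Y. Chen, A. Nath, C. Peng and A. Kuhnle. Discretely beyond $1/e$: Guided combinatorial algorithms for submodular maximization. *NeurIPS*, 2024. arXiv:2405.05202.
9. D. Du. Lyapunov function approach for approximation algorithm design and analysis: with applications in submodular maximization. arXiv:2205.12442, 2022.
10. K. Han, Z. Cao, S. Cui and B. Wu. Deterministic approximation for submodular maximization over a matroid in nearly linear time. *NeurIPS*, 2020.
11. A. Kulik, T. Oliveira, R. Schwartz and M. Singh. If it is good then drop it – a spiteful Poisson process for submodular maximization. arXiv:2608.05062, 2026.
12. J. Lee, V. S. Mirrokni, V. Nagarajan and M. Sviridenko. Non-monotone submodular maximization under matroid and knapsack constraints. *STOC*, 2009.
13. M. Tukan, L. Mualem and M. Feldman. Practical 0.385-approximation for submodular maximization subject to a cardinality constraint. arXiv:2405.13994, 2024.

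## A Analysis of FastLS

The argument follows [8, 12].

*Proof of Lemma 2.2.* **Query complexity.** By (1), a swap multiplies $f(Z)$ by at least $1+\varepsilon/k$. The value starts at a constant fraction of $f(O)$ and never exceeds $f(O)$, so there are $\mathcal O(k/\varepsilon)$ swaps. Looking for a swap requires only the $\mathcal O(n)$ values $f(Z)$, $f(Z+x)$ and $f(Z-a)$.

**Objective value.** Let $Z$ be the output and $S$ any basis. Lemma 1.1 pairs $S\setminus Z$ with $Z\setminus S$ into at most $k$ feasible swaps, each of which fails the test in step 1. Summing over these swaps and applying (2) and (3) gives

$$\big[f(S\cup Z)-f(Z)\big]-\big[f(Z)-f(S\cap Z)\big]\le\varepsilon f(Z).$$

Padding $S$ with dummies changes none of these values, so the inequality holds for every independent $S$. The choices $S=O$ and $S=O\cap Z$ give

$$f(O\cup Z)+f(O\cap Z)\le(2+\varepsilon)f(Z),\qquad f(O\cap Z)\le(1+\varepsilon)f(Z).$$

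Add $u$ times the first inequality to $1-u$ times the second. ∎
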